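\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SC}{SC}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Dimension, Density, and the Distortion of STV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the metric distortion of the single transferable vote (STV). Anagnostides, Fotakis, and Patsilinakos (AAAI '22) proved that it is $O(d\log\log m)$ for $m$ candidates in a space of doubling dimension $d$, and conjectured that it is $O(d)$. We give a self-contained proof of their theorem in under a page, consisting of one union bound and one telescoping sum. The shorter argument also removes the factor $\log\log m$, and so proves the conjecture. A separate construction shows that the bound $O(d)$ is optimal, and that the same is true of the $O(\log m)$ bound of Skowron and Elkind (AAAI '17) for general metrics.
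\end{abstract}

\section{Introduction}

A ranked ballot tells us which of two candidates a voter prefers, but not by how much. \emph{Distortion}~\cite{PR06} measures what a voting rule loses for lack of this information. In its metric version~\cite{ABP15}, voters and candidates are points of a metric space, and voters rank the candidates by distance. One then compares the total distance from the voters to the winner with their total distance to the best candidate.

This paper concerns the single-winner form of the \emph{single transferable vote} (STV), also called instant-runoff voting. The rule repeatedly deletes a candidate with the fewest first places until only one is left. Skowron and Elkind~\cite{SE17} placed its distortion between $\Omega(\sqrt{\log m})$ and $O(\log m)$, where $m$ is the number of candidates, and asked what happens in low dimension. Anagnostides, Fotakis, and Patsilinakos~\cite{AFP} answered with the bound $O(d\log\log m)$ in doubling dimension $d$. Their proof splits the run of STV into two phases and treats them by different methods. The factor $\log\log m$ comes from balancing the phases, and they conjectured that it can be removed \cite[Conjecture~1.4]{AFP}. This suggests the following question.

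\begin{question}\label{q}
Can a single argument handle every round of STV, with no dependence on the number of candidates?
\end{question}

\subsection{Overview of Results}

We use the same notion of dimension as~\cite{AFP}; see~\cite{GKL03} for background. Write $\B(x,r)$ for the open ball with center $x$ and radius $r$.

\begin{definition}[Doubling Dimension]\label{def:doubling}
Let $\lambda\ge2$ be the smallest integer such that, for every $r>0$, each ball of radius $2r$ in $(\M,\dist)$ is contained in a union of at most $\lambda$ balls of radius $r$. The \emph{doubling dimension} of $\M$ is $d:=\log_2\lambda$.
\end{definition}

Our main result answers Question~\ref{q} affirmatively.

\begin{theorem}\label{thm:main}
In a metric space of doubling dimension $d$, STV has distortion at most $72d+151$, however ties are broken.
\end{theorem}

Since $d\ge1$, this bound is $O(d)$. It therefore contains the $O(d\log\log m)$ theorem of~\cite{AFP} and proves the conjecture made there. A normed space of dimension $D$ has doubling dimension $O(D)$, so we also obtain the following.

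\begin{corollary}
In every Euclidean space of fixed dimension, the distortion of STV is bounded by a constant.
\end{corollary}

The proof of Theorem~\ref{thm:main} is given in full in Section~\ref{sec:main}. Section~\ref{sec:lower} is independent of it, and shows that the short argument loses only a constant factor: there are elections with distortion $\Omega(d)$ and $\Omega(\log m)$.

\medskip
\textit{High-Level Intuition.} When $k$ candidates remain, the one who is eliminated has at most $n/k$ of the $n$ votes. Suppose that one of its supporters has more than $n/k$ voters within distance $\delta$ of her. Then one of these neighbors supports a surviving candidate, so her distance to the nearest candidate grows by at most $2\delta$. In dimension $d$, a third of the voters have that many neighbors within roughly $\delta=k^{-1/(d+2)}$, simultaneously for all $k$; the unit here is the optimal average cost. The average cost of these voters therefore grows, over the whole election, by a constant times
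\[
\sum_{k\ge2}\frac1k\cdot k^{-1/(d+2)}\le d+2 .
\]

\subsection{Related Work}

Metric distortion was introduced by Anshelevich, Bhardwaj, and Postl~\cite{ABP15}. They showed that no deterministic rule has distortion below $3$, and Gkatzelis, Halpern, and Shah~\cite{GHS20} found a rule attaining this value. For STV, the plan of following the voters in a small ball around the optimal candidate is due to Skowron and Elkind~\cite{SE17}.

The closest work is~\cite{AFP}, which contains the only earlier proof of the $O(d\log\log m)$ bound that we know. Its first phase covers the small ball at one scale, of order $1/\log m$, and discards balls of the cover as the election unfolds. It then bounds the average cost of the remaining voters, using the $n/k$ bound and the comparison with a neighbor described above. That averaging argument, and the idea of discarding voters, are theirs, and we reuse both. A single scale stops working once few candidates remain, so their second phase turns to an induction over nested balls taken from~\cite{SE17}.

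Our change is to discard the voters in sparse balls \emph{at all scales, before the election starts}. There is then no set to update during the run, no scale to tune to $m$, and no second phase. A union bound over sparse balls at all scales is a standard way of comparing the local dimension of a measure with the covering dimension of its support; see~\cite{Fal97} for this circle of ideas.

The earlier lower bounds, $\Omega(\sqrt{\log m})$ in~\cite{SE17} and $\Omega(\sqrt d)$ in~\cite{AFP}, use a tree of candidates that is eliminated layer by layer. We keep this device, but use different voters and a different metric. Describing a hard metric through distances to the optimal candidate is in the spirit of Charikar and Ramakrishnan~\cite{CR22}.

\section{Preliminaries}

An election has a set $V$ of $n$ voters and a set $C$ of $m$ candidates, each located at a point of a metric space $(\M,\dist)$. Locations may coincide, and voters are always counted with multiplicity. Each voter ranks the candidates by nondecreasing distance from her, ordering equidistant candidates arbitrarily. The \emph{social cost} of a candidate $a$ is $\SC(a):=\sum_{i\in V}\dist(i,a)$.

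STV starts with all candidates \emph{active}. In each round every voter \emph{supports} her highest-ranked active candidate, and an active candidate with the fewest supporters is eliminated. The last active candidate wins. We say that STV has \emph{distortion} at most $K$ on a class of elections if $\SC(w)\le K\cdot\SC(x)$ for every election in the class, every candidate $x$, and every candidate $w$ who wins under some way of breaking ties.

\section{STV in Doubling Metrics}

\subsection{Main Result}\label{sec:main}

Here we prove Theorem~\ref{thm:main}. Put $\alpha:=1/(d+2)$, so that $4\lambda=2^{1/\alpha}$. We first find many voters who have many neighbors at every scale. This step involves only the locations of the voters.

\begin{lemma}\label{lem:dense}
Suppose that $\B(x,r)$ contains at least $2n/3$ voters. Then it contains a set $S$ of at least $n/3$ voters such that, for every $i\in S$ and every $k\ge2$, more than $n/k$ voters lie within distance $4rk^{-\alpha}$ of $i$.
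\end{lemma}

\begin{proof}
For each $j\ge0$, apply Definition~\ref{def:doubling} $j$ times to cover $\B(x,r)$ by at most $\lambda^j$ balls of radius $r/2^j$. These are the balls of \emph{level} $j$; level $0$ consists of $\B(x,r)$ itself. Call a ball of level $j\ge1$ \emph{sparse} if it contains at most $n/(4\lambda)^j$ voters. All sparse balls together contain at most
\[
\sum_{j\ge1}\lambda^j\cdot\frac{n}{(4\lambda)^j}=\frac n3
\]
voters. Let $S$ be the set of voters in $\B(x,r)$ who lie in no sparse ball. Then $|S|\ge n/3$.

Given $i\in S$ and $k\ge2$, let $j:=\lfloor\alpha\log_2k\rfloor$, so that $(4\lambda)^j\le k$ and $2^{-j}<2k^{-\alpha}$. Take a ball of level $j$ containing $i$. It contains more than $n/k$ voters: if $j\ge1$ because it is not sparse, and if $j=0$ because $2n/3>n/k$. All of them are within $2r/2^j<4rk^{-\alpha}$ of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
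Fix a run of STV with winner $w$, a candidate $x$, and any $r>3\SC(x)/n$. Fewer than $n/3$ voters are at distance $r$ or more from $x$, so Lemma~\ref{lem:dense} provides a set $S$. Let $c_k(i)$ be the distance from voter $i$ to her nearest active candidate when $k$ candidates are active. Thus $c_m(i)\le\dist(i,x)$ and $c_1(i)=\dist(i,w)$. By the triangle inequality, $|c_k(i)-c_k(i')|\le\dist(i,i')$ for all voters $i,i'$.

Consider the round with $k\ge2$ active candidates. The eliminated candidate has at most $n/k$ supporters, and every other voter $i'$ has $c_{k-1}(i')=c_k(i')$. By the lemma, each $i\in S$ has such a voter $i'$ within distance $4rk^{-\alpha}$, so
\[
c_{k-1}(i)\le c_{k-1}(i')+4rk^{-\alpha}=c_k(i')+4rk^{-\alpha}\le c_k(i)+8rk^{-\alpha}.
\]
Hence the round raises the cost of at most $n/k$ voters of $S$, each by at most $8rk^{-\alpha}$. Adding up the rounds,
\begin{equation}\label{eq:sum}
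\sum_{i\in S}\bigl(c_1(i)-c_m(i)\bigr)\le 8rn\sum_{k=2}^m k^{-1-\alpha}\le 8rn\int_1^\infty t^{-1-\alpha}\,dt=8rn(d+2).
\end{equation}
Since $|S|\ge n/3$, some $i\in S$ has $\dist(i,w)\le\dist(i,x)+24r(d+2)$. As $\dist(i,x)<r$, it follows that $\dist(x,w)\le(24d+50)r$. Therefore
\[
\SC(w)\le\SC(x)+n\dist(x,w)\le\SC(x)+(24d+50)\,nr .
\]
Letting $r$ decrease to $3\SC(x)/n$ gives $\SC(w)\le(72d+151)\SC(x)$.
\end{proof}

\begin{remark}\label{rem:general}
The sum over $k$ in~\eqref{eq:sum} is also at most $\ln m$, whatever the value of $d$. The voters and candidates of any election form a finite space, which has finite doubling dimension. So the same proof gives distortion at most $72\ln m+7$ in every metric space, recovering the $O(\log m)$ bound of~\cite{SE17}.
\end{remark}

\subsection{The Lower Bound}\label{sec:lower}

We now show that Theorem~\ref{thm:main} and Remark~\ref{rem:general} are both tight up to constant factors.

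\begin{theorem}\label{thm:lower}
For every integer $h\ge1$ there is an election with at most $4^h$ candidates, in a metric space of doubling dimension at most $4h$, in which the social cost of the STV winner is at least $h/3$ times the optimum.
\end{theorem}

\textit{The Election.} Take a complete $4$-ary tree with layers $1,\dots,h$. The leaves form layer $1$ and the root $w$ forms layer $h$, so a node in layer $j$ has $4^{j-1}$ leaves in its subtree. The candidates are the nodes of the tree and one further point $x$, so $m=(4^h+2)/3\le4^h$.

For every leaf $u$ and all integers $1\le p\le\ell\le h$, create a new point $(\ell,p,u)$ and place $2^{h-\ell}$ voters there. The \emph{route} of these voters consists of $w$ and of the nodes on the path from $u$ to $w$ whose layer is congruent to $p$ modulo $\ell$. The voters will climb their routes, and those with large $\ell$ will run ahead to keep the upper layers alive.

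Give each point $y$ a \emph{height} $|y|$: it is $0$ for $x$, it is $j$ for a node in layer $j$, and it is $\ell$ for the point $(\ell,p,u)$. For distinct points $y,z$ define
\[
\dist(y,z):=\begin{cases}
\max\{|y|,|z|\}&\text{if one holds voters and the other is on their route,}\\
|y|+|z|&\text{otherwise.}
\end{cases}
\]
Among equidistant candidates, a voter ranks those on her route first, and orders them from the lowest layer up. In particular, she ranks her whole route from bottom to top.

\begin{claim}\label{cl:metric}
The function $\dist$ is a metric of doubling dimension at most $4h$.
\end{claim}

\begin{proof}
Distinct points satisfy $0<\max\{|y|,|z|\}\le\dist(y,z)\le|y|+|z|$. So for distinct $y,v,z$ we have $\dist(y,z)\le|y|+|z|\le\dist(y,v)+\dist(v,z)$. There are at most $4^h+h^24^{h-1}\le16^h$ points, whence $\lambda\le16^h$.
\end{proof}

\begin{claim}\label{cl:winner}
Every run of STV elects $w$.
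\end{claim}

\begin{proof}
A voter at $(\ell,p,u)$ is at distance at least $\ell$ from every candidate, and at distance exactly $\ell$ from the lowest node of her route, which is in layer $p$. She supports this node in the first round. Thus every node has a supporter and $x$ has none, so $x$ is eliminated first.

Now suppose that $x$ is gone, that $t<h$ is the lowest layer with an active node, and that all nodes above layer $t$ are active. We show that the next candidate eliminated is in layer $t$. The claim then follows by induction.

The route of a voter of height $\ell$ meets one of the layers $t+1,\dots,\min\{t+\ell,h\}$, so it has an active node within distance $t+\ell$ of her. Every active candidate off her route is at distance at least $t+\ell$. Hence each voter supports the lowest active node of her route.

A node in layer $t$ lies on the route of $(\ell,p,u)$ only if $u$ is in its subtree and $p\equiv t\pmod\ell$. Its number of supporters is therefore at most
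\[
4^{t-1}\sum_{\ell=1}^h2^{h-\ell}<4^{t-1}2^h .
\]
Next take a node in layer $t+s$, where $s\ge1$. Consider the voters with $\ell=s+1\le h$, with $p\equiv t+s\pmod\ell$, and with $u$ in the subtree of this node. The node is on their routes, and any lower node of those routes is in a layer below $t$, hence inactive. So they all support it, and their number is
\[
4^{t+s-1}\,2^{h-s-1}=2^{s-1}\cdot4^{t-1}2^h\ge4^{t-1}2^h .
\]
Thus every active candidate with the fewest supporters is in layer $t$.
\end{proof}

\begin{claim}\label{cl:cost}
$\SC(w)=hn$ and $\SC(x)\le3n$.
\end{claim}

\begin{proof}
A voter of height $\ell$ is at distance $h$ from $w$ and at distance $\ell$ from $x$. The number of such voters is proportional to $\ell2^{-\ell}$, so
\[
\frac{\SC(x)}n=\frac{\sum_{\ell=1}^h\ell^22^{-\ell}}{\sum_{\ell=1}^h\ell\,2^{-\ell}} .
\]
This weighted average of $1,\dots,h$ increases with $h$, and its limit is $6/2=3$.
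\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The election has the required dimension by Claim~\ref{cl:metric}. Its winner is $w$ by Claim~\ref{cl:winner}, and $\SC(w)/\SC(x)\ge h/3$ by Claim~\ref{cl:cost}.
\end{proof}

\begin{remark}
Together, Theorem~\ref{thm:main}, Remark~\ref{rem:general} and Theorem~\ref{thm:lower} show that the worst-case distortion of STV, over elections with at most $m\ge2$ candidates and doubling dimension at most $d\ge1$, is $\Theta(\min\{d,\log m\})$. The lower bound uses a general metric, and we do not know whether the linear dependence on the dimension is also tight in Euclidean spaces.
\end{remark}

\end{document}
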